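\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\hat}{\widehat}

\begin{document}
\title{A short proof of the quasi Curtis-Tits-Phan theorem for the symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blok and Hoffman showed that $\Sp(V)$ is the universal completion of an amalgam of small subgroups when the field has more than two elements, and of an amalgam of subspace stabilizers over every field.
We prove both statements from the action of $\Sp(V)$ on vectors, using only linear algebra.
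A factorization of the stabilizer of a vector reduces the problem to a short double coset computation.
We also show that the condition on the field is necessary exactly when $\dim(V)\ge 6$.
\end{abstract}

\section{Introduction}
The theorems of Curtis-Tits and Phan identify a group of Lie type from a few subgroups of low rank, and this is how they enter the classification of the finite simple groups.
The established method for proving such theorems is geometric; see~\cite{BGHS,Gr09}.
One finds a geometry on which the group is flag-transitive, proves that the geometry and its residues are simply connected, and applies Tits' lemma.
The non-degenerate subspaces of a symplectic space are treated in this way by Gramlich~\cite{Gr03}, following work of Das.

Blok and Hoffman~\cite{BH} used the larger geometry of subspaces whose radical has dimension at most $1$.
They obtained a presentation of the symplectic group built from copies of $\Sp_2(\FF)$ and $\FF^3$.
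Their proof, the only one we know of, has three stages.
It establishes simple connectedness for the geometry, then for a second family of geometries occurring as residues, and finally it removes most of the Borel subgroup from the resulting amalgam.

Here we work directly in the universal completion of the small amalgam, so that no geometry is needed and there is no Borel subgroup to remove.
Nor do we use the Curtis-Tits theorem or any other known presentation of $\Sp(V)$.
Adjoining the generating subgroups one at a time produces a chain
\[
\Sp_2(\FF)<P_2<\Sp_4(\FF)<P_3<\Sp_6(\FF)<\cdots,
\]
where $P_j$ is the stabilizer of a vector in $\Sp_{2j}(\FF)$.
There are two kinds of step in this chain, and we show that neither creates a kernel.

\paragraph{The main result}
Let $V$ be a vector space of dimension $2n\ge4$ over a field $\FF$, with a non-degenerate alternating form $(\cdot,\cdot)$, and let $G=\Sp(V)$.
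Write $V=H_1\perp\cdots\perp H_n$, where $H_j=\langle e_j,f_j\rangle$ and $(e_j,f_j)=1$.
For a non-degenerate subspace $U$ we identify $\Sp(U)$ with the pointwise stabilizer of $U^\perp$.
The \emph{slim amalgam} $\cA^\pi$ consists of the following groups, where $1\le i,k<n$ and $1\le j,l\le n$:
\begin{itemize}
\item $S_j=\Sp(H_j)$;
\item $M_i$, the subgroup of $\Sp(H_i\perp H_{i+1})$ fixing the vectors $e_i$ and $e_{i+1}$;
\item $S_{j,l}=\langle S_j,S_l\rangle$, $M_{i,k}=\langle M_i,M_k\rangle$ and $Q_{i,j}=\langle M_i,S_j\rangle$.
\end{itemize}
Its maps are the inclusions, into each group of the last kind, of the two generating subgroups.

Next, put $C_0=0$, $C_{2j}=H_1\perp\cdots\perp H_j$ and $C_{2j-1}=C_{2j-2}\perp\langle e_j\rangle$.
For $1\le k\le 2n-1$ let $A_k$ be the stabilizer of the subspace $C_k$ in $G$.
These are the \emph{maximal parabolic subgroups} in the sense of~\cite{BH}.
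Together with their intersections and the inclusion maps they form the amalgam $\cA$.
We prove the following result, which is Theorem~1.1 of~\cite{BH}.

\begin{thm}[Blok and Hoffman]\label{thm:main}
If $|\FF|>2$, then $\Sp(V)$ is the universal completion of $\cA^\pi$.
Over every field, $\Sp(V)$ is the universal completion of $\cA$.
\end{thm}

Our $\cA$ is the amalgam defined in the introduction of~\cite{BH} and treated in its Theorem~5.3.
The statement in~\cite{BH} also points to its Section~5.2, which describes the amalgam $\cA_{\le2}$ of parabolic subgroups of rank at most $2$.
The next result covers that amalgam as well.

\begin{cor}\label{cor:main}
For each of the amalgams $\cA^\pi$ and $\cA_{\le2}$, the group $\Sp(V)$ is the universal completion if and only if $|\FF|>2$ or $n=2$.
\end{cor}

Several of our ingredients have a history.
Bounding a presented group by a union of double cosets is classical; compare~\cite{St}.
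The choice of the vector $h$ in Proposition~\ref{prop:up to Sp} is the group-theoretic counterpart of the way cycles are shortened in~\cite[Lemma~4.1]{BH}.
The $4$-dimensional case of Lemma~\ref{lem:LML}(b) occurs in the proof of~\cite[Lemma~6.6]{BH}.
In Proposition~\ref{prop:up to P} we index lifts of unipotent elements by vectors, as van der Kallen~\cite{vdK} and Lavrenov~\cite{La} do for Steinberg groups, and we extend a relation from generic pairs by associativity, in the manner of Weil~\cite{We}.

\paragraph{Organization of this paper}
Section~\ref{sec:prelim} fixes the language of lifts and describes the stabilizer of a vector.
Section~\ref{sec:action} treats the two steps of the chain.
We apply the first of them to $\cA$ in Section~\ref{sec:classical}.
In Section~\ref{sec:slim} we apply both to $\cA^\pi$ and prove Theorem~\ref{thm:main}.
Subsection~\ref{subsec:exceptional} is needed only for Corollary~\ref{cor:main}.

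\section{Preliminaries}\label{sec:prelim}
\subsection{Amalgams and lifts}

\begin{dfn}
Let $\pi\colon\hat G\to G$ be a homomorphism, and let $\hat G$ act on $V$ through $\pi$.
A \emph{lift} of a subgroup $X\le G$ is a subgroup $\hat X\le \hat G$ that $\pi$ maps isomorphically onto $X$.
\end{dfn}

A lift of $X$ contains exactly one lift of each subgroup of $X$, and any computation inside $X$ is valid inside $\hat X$.

The \emph{universal completion} $\hat G$ of an amalgam of subgroups of $G$ is the free product of its members, modulo the identifications made by its maps.
There is a natural homomorphism $\pi\colon\hat G\to G$, and we say that $G$ is the universal completion when $\pi$ is an isomorphism.
For each member $X$ the composite $X\to\hat G\to G$ is the inclusion.
Hence the image $\hat X$ of $X$ in $\hat G$ is a lift of $X$.
These lifts generate $\hat G$.

\subsection{The stabilizer of a vector}\label{subsec:stabilizer}
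Every non-zero vector of a non-degenerate symplectic space lies in a hyperbolic pair, and every hyperbolic pair extends to a hyperbolic basis (see~\cite{Ta}).
Thus the symplectic group is transitive on non-zero vectors and on \emph{hyperbolic planes}, that is, non-degenerate $2$-spaces.

Write $V=W\perp H$, where $H=\langle e,f\rangle$ and $(e,f)=1$, and set
\[
L=\Sp(W),\qquad S=\Sp(H),\qquad P=\{g\in \Sp(V)\mid ge=e\}.
\]
For $w\in W$ and $t\in\FF$, the Eichler transformation $\rho(w,t)\in P$ is given by
\[
e\mapsto e,\qquad f\mapsto f+w+te,\qquad y\mapsto y+(w,y)e\quad(y\in W).
\]
Directly from the definition we have, for $l\in L$,
\begin{equation}\label{eq:rho}
\rho(v,t)\rho(w,t')=\rho\bigl(v+w,\,t+t'+(v,w)\bigr),\qquad
l\rho(w,t)l^{-1}=\rho(lw,t).
\end{equation}
In the first lemma we allow $W=0$.

\begin{lem}\label{lem:P}
\leavevmode
\begin{itemize}
\item[\rm(a)] Each element of $P$ is uniquely of the form $\rho(w,t)l$ with $l\in L$.
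\item[\rm(b)] The stabilizer $A$ in $\Sp(V)$ of a subspace $C\le W$ is generated by $S$ and $A\cap P$.
In particular, $\Sp(V)=\langle P,S\rangle$.
\end{itemize}
\end{lem}
\begin{proof}
(a) If $p\in P$, then $(e,pf)=1$, so $pf=f+w+te$ for unique $w$ and $t$.
The element $\rho(w,t)^{-1}p$ fixes $e$ and $f$, and so lies in $L$.

(b) Clearly $S\le A$, and $\rho(w,0)\in A\cap P$ whenever $w\in W\cap C^\perp$.
Let $g\in A$.
As $H\le C^\perp$, the $W$-components of $ge$ and $gf$ lie in $C^\perp$.
It suffices to multiply $g$ on the left by elements of $S$ and $A\cap P$ until it fixes $e$.
If $ge\in W$ and $w$ is the $W$-component of $gf$, then $\rho(w,0)ge=ge-e$.
So we may assume that $ge\notin W$ and then, using $S$, that $ge=f+w'$ with $w'\in W\cap C^\perp$.
Now $\rho(w',0)^{-1}$ takes this vector to $f$, and an element of $S$ takes $f$ to $e$.
\end{proof}

Now fix a hyperbolic plane $H'\le W$ and a non-zero vector $u\in H'$, and put $S'=\Sp(H')$.
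Inside the group $\Sp(H'\perp H)\cong\Sp_4(\FF)$, let $Q$ be the stabilizer of $u$, let $Q'$ be the stabilizer of $e$, and let
\[
M=Q\cap Q'=Q\cap P.
\]

\begin{lem}\label{lem:LML}
\leavevmode
\begin{itemize}
\item[\rm(a)] $\rho(w,t)\in M$ for all $w\in\langle u\rangle$ and $t\in\FF$.
\item[\rm(b)] $P=LML$.
\item[\rm(c)] $Q'=\langle M,S'\rangle$ and $Q=\langle M,S\rangle$.
\end{itemize}
\end{lem}
\begin{proof}
(a) These elements fix $e$ and every vector of $W\cap u^\perp$.

(b) By (a) and~\eqref{eq:rho}, every $\rho(w,t)$ has an $L$-conjugate in $M$. Now use Lemma~\ref{lem:P}(a).

(c) Part (b) for the space $H'\perp H$ reads $Q'=S'MS'$.
Exchanging $(H,e)$ with $(H',u)$ gives $Q=SMS$.
\end{proof}

\section{The group action}\label{sec:action}
We keep the notation of Subsection~\ref{subsec:stabilizer} and let $\pi\colon\hat G\to\Sp(V)$ be any homomorphism.

\subsection{From a vector stabilizer to the symplectic group}
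This step works over every field.

\begin{prop}\label{prop:up to Sp}
Let $\hat P$ and $\hat Q$ be lifts of $P$ and $Q$ containing the same lift of $M$.
Suppose that the lift $\hat L\le\hat P$ centralizes the lift $\hat S\le\hat Q$.
Then $K=\langle\hat P,\hat S\rangle$ is a lift of $\Sp(V)$.
\end{prop}
\begin{proof}
We have $\pi(K)=\Sp(V)$ by Lemma~\ref{lem:P}(b), and $\hat Q\le K$ by Lemma~\ref{lem:LML}(c).
From now on we work inside $K$ and omit the hats.
Since $L$ centralizes $S$, Lemma~\ref{lem:LML}(b) gives
\begin{equation}\label{eq:SPS}
SPS=SLMLS=LSMSL\subseteq PQP.
\end{equation}
Call $g\in K$ \emph{generic} if $(e,ge)\ne0$.
This property is preserved by inversion and by multiplication by $P$ on either side.
Let $D$ be the set of generic elements of $PSP$.
It is non-empty, and $D=D^{-1}=PDP$.

\smallskip
\emph{Claim 1. Every generic element of $PQP$ lies in $D$.}
It suffices to consider a generic $q\in Q$.
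The vector $qe$ lies in $H'\perp H$ and is orthogonal to $qu=u$.
So $qe=c(f+w+te)$, with $w\in\langle u\rangle$ and $c=(e,qe)\ne0$.
Take $s\in S$ with $se=cf$, and $m\in M$ acting as $\rho(w,t)$.
Then $(ms)^{-1}q$ is an element of $Q$ fixing $e$, so it lies in $M$.
Hence $q\in MSM\subseteq PSP$.

\smallskip
\emph{Claim 2. $DSD\subseteq DD$.}
Let $a,b\in D$ and $s\in S$.
The vector $a^{-1}e$ is not orthogonal to $e\in H$, and $sbe$ is not orthogonal to $se\in H$.
As $H$ is not the union of two proper subspaces, some $h\in H$ is orthogonal to neither $a^{-1}e$ nor $sbe$.
Write $h=re$ with $r\in S$. Then
\[
(e,are)=(a^{-1}e,h)\ne0,\qquad (e,r^{-1}sbe)=(h,sbe)\ne0 .
\]
So $ar$ and $r^{-1}sb$ are generic.
They lie in $PQP$ by~\eqref{eq:SPS}, hence in $D$ by Claim~1, and their product is $asb$.

\smallskip
It follows that $DDD\subseteq DSD\subseteq DD$, so $DD$ is a subgroup containing $D$.
As it also contains $PD$ and $DSD$, it contains $P$ and $S$.
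Therefore $K=DD$, and~\eqref{eq:SPS} yields
\[
K=PQP.
\]
Finally, suppose that $pqp'$ acts trivially on $V$, where $p,p'\in P$ and $q\in Q$.
Then $q$ fixes $e$, so $q\in M\le P$.
Thus $pqp'$ lies in $P$, on which $\pi$ is injective, and $pqp'=1$.
\end{proof}

\subsection{From the symplectic group to the next vector stabilizer}

\begin{prop}\label{prop:up to P}
Assume $|\FF|>2$.
Let $\hat L$ and $\hat Q'$ be lifts of $L$ and $Q'$ containing the same lift $\hat S'$ of $S'$.
Suppose that the stabilizer $\hat L_u$ of $u$ in $\hat L$ centralizes the lift $\hat M\le\hat Q'$.
Then $K=\langle\hat L,\hat M\rangle$ is a lift of $P$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:LML} we have $\pi(K)=P$ and $\hat Q'\le K$.
For $w\in H'$ let $\hat\rho(w,t)$ be the element of $\hat Q'$ over $\rho(w,t)$.
By Lemma~\ref{lem:P}(a) for $H'\perp H$, these elements and $\hat S'$ generate $\hat Q'$.
The subgroup $Z=\{\hat\rho(0,t)\mid t\in\FF\}$ of $\hat M$ is central in $\hat Q'$ by~\eqref{eq:rho}, and it is centralized by $\hat L_u$.
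Lemma~\ref{lem:P}(b) for the space $W$ gives $\hat L=\langle\hat L_u,\hat S'\rangle$.
Hence $Z$ is central in $K$.

Define $x\colon W\to K$ by
\[
x(0)=1,\qquad x(lu)=l\,\hat\rho(u,0)\,l^{-1}\quad(l\in\hat L).
\]
This is well defined because $\hat L_u$ centralizes $\hat M$.
We have $lx(w)l^{-1}=x(lw)$ and $\pi(x(w))=\rho(w,0)$.
Taking $l\in\hat S'$ shows that $x(w)=\hat\rho(w,0)$ for $w\in H'$.
We claim that, for all $v,w\in W$,
\begin{equation}\label{eq:additive}
x(v)x(w)\equiv x(v+w)\pmod Z.
\end{equation}
For $v,w\in H'$ this holds in $\hat Q'$ by~\eqref{eq:rho}.
Conjugating by $\hat L$, we get it whenever $v$ and $w$ lie in a common hyperbolic plane, and so whenever they are dependent or $(v,w)\ne0$.
There remains the case that $v$ and $w$ are independent and orthogonal.
As $|\FF|>2$, we can choose $\lambda\in\FF\setminus\{0,-1\}$, and then $y\in W$ with $(v,y)=1$ and $(w,y)=\lambda$.
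None of $(w,y)$, $(v,w+y)$, $(v+w,y)$ is zero, so
\[
x(v)x(w)x(y)\equiv x(v)x(w+y)\equiv x(v+w+y)\equiv x(v+w)x(y).
\]
Cancelling $x(y)$ proves~\eqref{eq:additive}.

Thus $x(W)Z$ is a subgroup normalized by $\hat L$.
The group $x(W)Z\hat L$ contains $\hat L$ and $\hat Q'$, so it equals $K$.
An element $x(w)\hat\rho(0,t)l$ of this group acts as $\rho(w,t)\pi(l)$.
By Lemma~\ref{lem:P}(a), this is trivial only when $w=0$, $t=0$ and $l=1$.
\end{proof}

\section{The classical amalgams}\label{sec:classical}
\subsection{Maximal parabolic subgroups}

\begin{prop}\label{prop:maximal}
Over every field, $G$ is the universal completion of $\cA$.
\end{prop}
\begin{proof}
Let $\hat G$ be the universal completion.
A subgroup of $A_k\cap A_l$ has the same lift in $\hat A_k$ as in $\hat A_l$.
Take $H=H_n$, $H'=H_{n-1}$, $e=e_n$ and $u=e_{n-1}$. Then
\[
P\le A_{2n-1},\qquad L\times S\le A_{2n-2},\qquad Q\le A_{2n-3}.
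\]
The lifts $\hat P\le\hat A_{2n-1}$ and $\hat Q\le\hat A_{2n-3}$ therefore contain the same lift of $M$.
Their subgroups $\hat L$ and $\hat S$ lie in $\hat A_{2n-2}$, where they centralize each other.
By Proposition~\ref{prop:up to Sp}, $K=\langle\hat P,\hat S\rangle$ is a lift of $G$.

Moreover, $A_k=\langle A_k\cap P,A_k\cap S\rangle$ for every $k$.
For $k\le 2n-2$ this is Lemma~\ref{lem:P}(b).
For $k=2n-1$ it holds because $C_{2n-1}^\perp=\langle e\rangle$ and $S$ can take $e$ to any non-zero multiple of $e$.
So $K$ contains every $\hat A_k$, and $K=\hat G$.
\end{proof}

\subsection{Small rank and the exceptional field}\label{subsec:exceptional}
For $J\subseteq\{1,\ldots,2n-1\}$ put $B_J=\bigcap_{k\notin J}A_k$.
The groups $B_J$ with $|J|\le2$ and their inclusions form the amalgam $\cA_{\le2}$.
Note that $S_j\le B_{\{2j-1\}}$ and $M_i\le B_{\{2i\}}$.

Let $|J|\le 2$.
The subspaces $C_{2j}$ with $2j\notin J$ cut $V$ into an orthogonal sum of blocks of at most three consecutive planes, and $B_J$ is the direct product of the groups it induces on the blocks.
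These factors are as follows.
\begin{itemize}
\item[(i)] On a block $H_j$ the factor is $S_j$ or the stabilizer of $\langle e_j\rangle$ in $S_j$.
\item[(ii)] On a block $H_i\perp H_{i+1}$ it is the stabilizer of $\langle e_i\rangle$, of $\langle e_{i+1}\rangle$, or of both.
By Lemma~\ref{lem:LML}(c) it is generated by diagonal matrices and $Q_{i,i+1}$, $Q_{i,i}$ or $M_i$, respectively.
\item[(iii)] On a block $H_i\perp H_{i+1}\perp H_{i+2}$ we have $J=\{2i,2i+2\}$, so the radical $\langle e_j\rangle$ of each $C_{2j-1}$ is preserved.
Up to a diagonal matrix, an element of the factor is given by $e_a\mapsto e_a$ and $f_a\mapsto f_a+\sum_b c_{ab}e_b$, with $(c_{ab})$ a symmetric $3\times3$ matrix.
Such a map preserves $C_{2i+1}$ exactly when $c_{i,i+2}=0$.
So the factor is generated by diagonal matrices and $M_{i,i+1}\cong\FF^5$.
\end{itemize}

\begin{lem}\label{lem:small rank}
If $G$ is the universal completion of $\cA^\pi$, then it is also the universal completion of $\cA_{\le2}$.
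\end{lem}
\begin{proof}
Each member of $\cA^\pi$ lies in the corresponding member of $\cA_{\le2}$.
This gives a homomorphism between the universal completions, compatible with their maps to $G$, and it suffices to see that it is onto.
By (i)--(iii), $B_J$ is generated by the $M_i$ with $2i\in J$, the $S_j$ with $2j-1\in J$, and the groups $S_j\cap B_\emptyset$.
The lifts of all these lie in the image.
\end{proof}

The obstruction in the next lemma should be compared with the double cover of a residue found in~\cite[Section~4.2]{BH}.

\begin{lem}\label{lem:F2}
If $|\FF|=2$ and $n\ge3$, then $G$ is not the universal completion of $\cA_{\le2}$.
\end{lem}
\begin{proof}
By (i)--(iii), each $B_J$ is generated by transvections $t_v\colon y\mapsto y+(v,y)v$, and each transvection in $B_J$ lies in one factor.
Each factor has a homomorphism to $\{\pm1\}$ sending all its transvections to $-1$.
In cases (i) and (ii) we restrict the sign character of $\Sp_2(2)\cong\Sym(3)$ or $\Sp_4(2)\cong\Sym(6)$, using the standard isomorphisms that take transvections to transpositions.
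In case (iii) the factor $\FF^5$ contains exactly five transvections, and they form a basis.

The resulting characters of the groups $B_J$ are compatible with the inclusions.
If $G$ were the universal completion, they would extend to a character of $G$, and by conjugacy it would send every transvection to $-1$.
But the product of the seven commuting transvections $t_v$ with $0\ne v\in\langle e_1,e_2,e_3\rangle$ is the identity.
\end{proof}

\section{The slim amalgam}\label{sec:slim}
Now let $\hat G$ be the universal completion of $\cA^\pi$.
Put $L_j=\Sp(C_{2j})$ and let $P_j$ be the stabilizer of $e_j$ in $L_j$.
Define subgroups of $\hat G$ by
\[
\hat L_1=\hat S_1,\qquad
\hat P_j=\langle\hat L_{j-1},\hat M_{j-1}\rangle,\qquad
\hat L_j=\langle\hat P_j,\hat S_j\rangle\qquad(2\le j\le n).
\]
Then $\hat L_n=\hat G$. Proposition~\ref{prop:chain} will justify the notation.

\begin{lem}\label{lem:commute}
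For $2\le j\le n$ the group $\hat S_j$ centralizes $\hat L_{j-1}$.
For $2\le j<n$ the group $\hat M_j$ centralizes $\hat P_j$.
\end{lem}
\begin{proof}
Any two of the groups $\hat S_l$, $\hat M_i$ lie in the lift of a common member of $\cA^\pi$.
So it is enough to check in $G$ that $S_j$ centralizes $S_i$ for $i<j$ and $M_i$ for $i<j-1$, and that $M_j$ centralizes $S_i$ and $M_i$ for $i<j$.
Except for the pair $M_{j-1}$, $M_j$, the two groups are supported on orthogonal non-degenerate subspaces.
That pair fixes $E=\langle e_1,\ldots,e_n\rangle=E^\perp$ pointwise.
If $g,g'\in G$ fix $E$ pointwise, then $g-1$ and $g'-1$ map $V$ into $E$ and kill $E$, so $g$ and $g'$ commute.
\end{proof}

\begin{prop}\label{prop:chain}
Assume $|\FF|>2$ or $n=2$.
For $2\le j\le n$, the groups $\hat P_j$ and $\hat L_j$ are lifts of $P_j$ and $L_j$.
\end{prop}
\begin{proof}
We use induction on $j$, noting that $\hat L_1$ is a lift of $L_1$.
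Apply Section~\ref{sec:action} to $\pi\colon\hat L_j\to\Sp(C_{2j})$, with $H=H_j$, $H'=H_{j-1}$, $e=e_j$ and $u=e_{j-1}$.
Then $L=L_{j-1}$, $P=P_j$, $S=S_j$, $S'=S_{j-1}$ and $M=M_{j-1}$.
By Lemma~\ref{lem:LML}(c), the groups $Q'=Q_{j-1,j-1}$ and $Q=Q_{j-1,j}$ are members of the amalgam.

If $j=2$, then $\hat P_2=\hat Q_{1,1}$ is a lift of $Q'=P_2$.
If $j>2$, then by induction $\hat L_{j-1}$ is a lift of $L$, and the stabilizer of $u$ in it is $\hat P_{j-1}$.
This stabilizer centralizes $\hat M_{j-1}$ by Lemma~\ref{lem:commute}.
Since $\hat L_{j-1}$ and $\hat Q_{j-1,j-1}$ both contain $\hat S_{j-1}$, Proposition~\ref{prop:up to P} shows that $\hat P_j$ is a lift of $P_j$.

In either case the lifts $\hat P_j$ and $\hat Q_{j-1,j}$ both contain $\hat M_{j-1}$, and $\hat L_{j-1}$ centralizes $\hat S_j$ by Lemma~\ref{lem:commute}.
By Proposition~\ref{prop:up to Sp}, $\hat L_j$ is a lift of $L_j$.
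\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
If $|\FF|>2$, then by Proposition~\ref{prop:chain} the map $\pi$ is an isomorphism from $\hat G=\hat L_n$ onto $L_n=G$.
This is the first statement.
The second is Proposition~\ref{prop:maximal}.
\qed

\paragraph{Proof of Corollary~\ref{cor:main}.}
If $|\FF|>2$ or $n=2$, combine Proposition~\ref{prop:chain} with Lemma~\ref{lem:small rank}.
Otherwise combine Lemma~\ref{lem:F2} with Lemma~\ref{lem:small rank}.
\qed

\end{document}
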